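\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}{\mathsf m}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\title[Attractive Vlasov--Riesz equations below the ground state]
{Global well-posedness and scattering below the ground state for attractive Vlasov--Riesz equations, up to the energy-critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
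\begin{document}
\begin{abstract}
We find the threshold for global existence for Vlasov equations with an attractive force of size $|x|^{-\alpha}$, $\alpha\ge3$. The data are bounded and compactly supported, with no symmetry. Let $\alpha_*=(5d+2)/(d+2)$ be the energy-critical exponent. For $3<\alpha<\alpha_*$ with $d\ge5$, and for $\alpha=\alpha_*$ with $d\ge10$, a solution with energy below the ground-state level either scatters or blows up in both time directions, and its initial kinetic energy decides which. For $\alpha=3$ and $d\ge4$ we obtain the optimal threshold in every rearrangement class, including the case of equality. For $\alpha>\alpha_*$ no such threshold exists. The proofs use compensated integrability in Lagrangian coordinates and, at the endpoint, an estimate showing that little mass can be deflected again after a long free flight.
\end{abstract}
\maketitle

\section{Introduction}
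The subject of this paper is the Vlasov--Riesz equation
\begin{equation}\label{eq:V}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad
E=\sigma\nabla W*\rho,\qquad \rho=\int_{\R^d}f\,dv,
\end{equation}
where
\[
W(x)=\frac{c_0}{s}|x|^{-s},\qquad s=\alpha-1,\qquad c_0>0 .
\]
The force has size $|x|^{-\alpha}$. It is attractive for $\sigma=+1$ and repulsive for $\sigma=-1$, and $\alpha=d-1$ gives the Vlasov--Poisson system. We take data in the set $\cD$ of nonzero, nonnegative, bounded, compactly supported functions on $\R^{2d}$.

Large-data global existence for the three-dimensional Vlasov--Poisson system is due to Pfaffelmoser \cite{Pf}, Schaeffer \cite{Sch}, and Lions and Perthame \cite{LP}. Katriadakis \cite{Kat} recently proved it for \eqref{eq:V} when $d\ge4$ and $0<\alpha<3$, for both signs, and for the repulsive Vlasov--Poisson system in dimension four. His attractive result has to stop at $\alpha=3$, since from there on data of negative energy blow up \cite{Horst,CJ,Kat}. We extend it to $\alpha\ge3$ under the sharp restriction on the data.

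Write
\[
M(g)=\iint g,\qquad K(g)=\frac12\iint|v|^2g,\qquad U(g)=\frac12\int\rho_g\,W*\rho_g,\qquad H=K-U .
\]
Unless stated otherwise, we assume
\begin{equation}\label{eq:range}
d\ge4,\qquad 3\le\alpha\le\min\{d-1,\alpha_*\},\qquad \alpha_*=\frac{5d+2}{d+2}.
\end{equation}
For $d=4$ this is the Coulomb case, and for $d\ge5$ it is the whole interval $[3,\alpha_*]$. The Hardy--Littlewood--Sobolev (HLS) inequality \cite{LL} and the standard bound $\|\rho_g\|_{1+2/d}\le C\|g\|_\infty^{2/(d+2)}K(g)^{d/(d+2)}$ give
\begin{equation}\label{eq:GN}
U(g)\le C\|g\|_\infty^{s/d}M(g)^{2-s/2-s/d}K(g)^{s/2}.
\end{equation}
The power of the mass vanishes exactly at $\alpha_*$.

A solution stays in the class $\cR(f_0)$ of functions in $\cD$ that are equimeasurable with $f_0$. The relevant constant is therefore
\[
\Gamma=\Gamma(f_0)=\sup_{g\in\cR(f_0)}\frac{U(g)}{K(g)^{s/2}}\in(0,\infty).
\]
Any inequality like \eqref{eq:GN}, with any Lebesgue norms or Casimirs on the right, gives an upper bound for $\Gamma$. For $\alpha>3$ the ground-state levels are
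\[
K_*=\Bigl(\frac{2}{s\Gamma}\Bigr)^{2/(s-2)},\qquad H_*=\Bigl(1-\frac2s\Bigr)K_* ,
\]
so that $k-\Gamma k^{s/2}$ attains its maximum $H_*$ at $k=K_*$. We say that a global solution \emph{scatters} forward if $\|\rho(t)\|_\infty\le C(1+t)^{-d}$ for $t\ge0$ and $f(t,x+tv,v)$ converges in $L^1$ as $t\to+\infty$. Backward scattering is defined likewise.

\begin{theorem}[Dichotomy below the ground state]\label{thm:main}
Let $\sigma=+1$. Assume either $d\ge5$ and $3<\alpha<\alpha_*$, or $d\ge10$ and $\alpha=\alpha_*$. Let $f_0\in\cD$ satisfy $H(f_0)<H_*$.
\begin{enumerate}
\item[(i)] If $K(f_0)<K_*$, the solution is global and scatters in both time directions.
\item[(ii)] If $K(f_0)>K_*$, it blows up in finite time in both directions.
\end{enumerate}
\end{theorem}

The case $K(f_0)=K_*$ cannot occur when $H(f_0)<H_*$.

\begin{theorem}[The mass-critical exponent]\label{thm:mass}
Let $\sigma=+1$, $d\ge4$, $\alpha=3$ and $f_0\in\cD$. If $\Gamma(f_0)\le1$, the solution is global and scatters in both directions, unless
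\begin{equation}\label{eq:exc}
f_0(x,v)=G(x,v-\lambda x-\xi),\qquad H(G)=0,
\end{equation}
for some $G\in\cR(f_0)$, $\lambda\in\R$ and $\xi\in\R^d$. In that case $\Gamma=1$, $G$ is a steady state, and
\begin{equation}\label{eq:explicit}
f(t,x,v)=G\Bigl(\frac{x-t\xi}{1+\lambda t},\,(1+\lambda t)(v-\xi)-\lambda(x-t\xi)\Bigr).
\end{equation}
If $\Gamma(f_0)>1$, then $\cR(f_0)$ contains data that blow up in both directions.
\end{theorem}

Away from the endpoint, both results rest on the following bound.

\begin{theorem}[Lifespan]\label{thm:life}
Assume \eqref{eq:range} and let $\sigma=\pm1$. There is $\eps_1(d,\alpha,c_0)>0$ such that a solution with finite forward lifespan $T_+$ satisfies
\[
(T_+-t)^{(d+2)(\alpha_*-\alpha)}\,\|f_0\|_\infty^{\alpha+3}\,K(f(t))^{2d-1-\alpha}\ge\eps_1,\qquad 0\le t<T_+ .
\]
\end{theorem}

\begin{remark}[Sharpness]
Dilate near-maximizers of $\Gamma$ by $g\mapsto g(x/\lambda,\lambda v)$. This shows that every class $\cR(f_0)$ contains data of both types in Theorem~\ref{thm:main} with $(K,H)$ arbitrarily close to $(K_*,H_*)$. For $\alpha_*<\alpha\le d-1$ and small $\eps>0$, the data $f_0(\lambda^{1+2/d+\eps}x,v/\lambda)$ have fixed supremum, while $M,K\to0$ and $U\to\infty$ as $\lambda\to\infty$. They blow up by the virial identity. So beyond $\alpha_*$, smallness of $\|f_0\|_\infty$, $M$ and $K$ does not give global existence.
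\end{remark}

\begin{remark}[What is not proved]
In the range \eqref{eq:range} we leave open part (i) of Theorem~\ref{thm:main} for $\alpha=\alpha_*$ and $5\le d\le9$. There we prove part (ii), global existence for small kinetic energy (Theorem~\ref{thm:life}), and scattering for every global solution as in (i). The restriction $d\ge10$ enters only through Proposition~\ref{prop:return}.
\end{remark}

\subsection*{Relation with earlier work}
For the four-dimensional gravitational system, Lemou, M\'ehats and Rapha\"el \cite{LMR1,LMR2} found a sharp criterion for the global existence of weak solutions in terms of polytropes. They also constructed and classified the blow-up solutions of critical mass, following Weinstein \cite{We} and Merle \cite{Me}. Their criterion controls the kinetic energy but not the velocity support. Theorem~\ref{thm:life} supplies that step. The variational part of Theorem~\ref{thm:mass} adapts their results to rearrangement classes, using a device of Banica \cite{Ba}.

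Theorem~\ref{thm:main} is the kinetic counterpart of the theorems of Duyckaerts, Holmer and Roudenko \cite{DHR}, Kenig and Merle \cite{KM}, and Killip and Visan \cite{KV} for the focusing Schr\"odinger equation. We know of no earlier result of this kind for \eqref{eq:V}.

From \cite{Kat} we take the idea of applying Serre's compensated integrability \cite{Serre} to level sets of the accumulated field; see also Wang \cite{Wang}. The argument of \cite{Kat} starts from an a priori bound on $\iint\rho|E|\,dx\,dt$, which is not available here. We replace it by a bilinear estimate between level sets. The scattering argument uses the pseudo-conformal identity, as in \cite{IR,Pe}.

At the endpoint the time factor in Theorem~\ref{thm:life} disappears, and energy could concentrate on a vanishing amount of mass. Our main new tool against this is the return estimate of Section~\ref{sec:return}. It plays the role of the double Duhamel argument in \cite{KV}, and it uses a crossing bound in the spirit of \cite{Pf,Sch}. The final contradiction comes from an averaged interaction Morawetz inequality modeled on Dodson and Murphy \cite{DM}.

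\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:local} recalls the local theory. Sections~\ref{sec:serre} and~\ref{sec:tail} prove Theorem~\ref{thm:life}. Section~\ref{sec:sub} treats $\alpha<\alpha_*$, and Sections~\ref{sec:road}--\ref{sec:end} treat the endpoint. The appendix checks the exponents.

\section{Local theory and conservation laws}\label{sec:local}

By a solution we mean a bounded nonnegative distributional solution that has compact support on each compact time interval. Since $\alpha\le d-1$, its field is bounded and log-Lipschitz in $x$ on such intervals. The characteristics $(X,V)(t,z)$ therefore define measure-preserving homeomorphisms, which transport $f_0$ to $f(t)$. We call $z$ a \emph{label} and put $\m(G)=\int_Gf_0$ for a set $G$ of labels. ``Dyadic'' means belonging to $2^{\mathbb Z}$.

\begin{theorem}[{\cite[Proposition~2]{HJ}, \cite{Lo}}]\label{thm:local}
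Let $0<\alpha\le d-1$ and $f_0\in\cD$. There is a unique solution on a maximal interval $(-T_-,T_+)$. The lifespans are bounded below in terms of $\|f_0\|_\infty$ and the size of the support. In particular, if $T_+<\infty$, the velocity support is unbounded on $[0,T_+)$.
\end{theorem}

The functions $f(-t,x,-v)$ and $L^{d-s}f(Lt,Lx,v)$ are again solutions, and our three theorems are invariant under these maps. So we consider positive times and assume $0\le f\le1$. Splitting the integral at the optimal radius gives
\begin{equation}\label{eq:nearfar}
\bigl\||x|^{-\alpha}*g\bigr\|_\infty\le C\|g\|_1^{1-\alpha/d}\|g\|_\infty^{\alpha/d}.
\end{equation}
For $\sigma=+1$ the energy $H$ is conserved, and $I(t)=\iint|x|^2f$ satisfies
\begin{equation}\label{eq:virial}
I''=4K-2sU=2sH-2(s-2)K .
\end{equation}
Both identities follow by differentiating along characteristics. To differentiate $U$ one first mollifies $W$; the mollified fields converge uniformly because $\rho$ is bounded.

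\begin{lemma}[Pseudo-conformal variables]\label{lem:pc}
Let $T_+=\infty$, and define $\tilde f(\tau,y,u)=f(t,x,v)$ by
\[
\tau=\frac t{1+t},\qquad y=\frac x{1+t},\qquad u=(1+t)v-x .
\]
Then $\tilde f$ solves \eqref{eq:V} on $[0,1)$ with $\sigma$ replaced by $(1-\tau)^{\alpha-3}\sigma$. If its velocity support is bounded on $[0,1)$, then $f$ scatters forward.
\end{lemma}

\begin{proof}
The map $(x,v)\mapsto(y,u)$ preserves measure. Along characteristics, $dy/d\tau=u$ and $du/d\tau=(1+t)^3E$. Also $E(t,x)=(1+t)^{-\alpha}\sigma(\nabla W*\tilde\rho)(\tau,y)$, which gives the equation.

If $|u|\le C$ on the support, then $\rho\le C(1+t)^{-d}$. The field of $\tilde f$ is then uniformly bounded and log-Lipschitz, so the flow extends to $\tau=1$ and $\tilde f(\tau)$ converges in $L^1$. Hence so does $f(t,x+tv,v)=\tilde f(\tau,(1-\tau)x+\tau v,v-x)$.
\end{proof}

\section{Serre's estimate and a bilinear Lagrangian bound}\label{sec:serre}

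In this section and the next, $f$ solves \eqref{eq:V} on $[0,T)$, and $\sigma$ may be any continuous function of time with $|\sigma|\le1$.

\begin{theorem}[{Serre \cite[Theorem~2.2]{Serre}}]\label{thm:serre}
Let $A$ be a compactly supported integrable field of symmetric positive semidefinite $(d+1)\times(d+1)$ matrices on $\R^{d+1}$. If its row-wise divergence is a finite measure, then
\[
\int(\det A)^{1/d}\le C_d\|\operatorname{Div}A\|_{\mathcal M}^{1+1/d}.
\]
\end{theorem}

Fix $0\le t_0\le t_1<T$, put $\Delta=t_1-t_0$, and define
\[
\beta(z)=|V(t_0,z)|+\int_{t_0}^{t_1}|E(t,X(t,z))|\,dt .
\]
For dyadic $\lambda$ let $G_\lambda=\{\lambda\le\beta<2\lambda\}$ and $m_\lambda=\m(G_\lambda)$. Let $g_\lambda$ be the transport of $f_0\1_{G_\lambda}$, and $\rho_\lambda$ its density. Time norms are taken over $[t_0,t_1]$, where $g_\lambda$ is supported in $|v|\le2\lambda$.

\begin{lemma}\label{lem:mixed}
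If $0\le b\le\min\{a/3,\,1-a/d\}$, then
\[
\|\rho_\lambda\|_{L^{1/b}_tL^{d/(d-a)}_x}\le C\lambda^{a-2b}m_\lambda^{1-(a-b)/d}.
\]
\end{lemma}

\begin{proof}
The admissible pairs $(a,b)$ form a triangle, and by H\"older's inequality it suffices to treat its vertices. At $(0,0)$ and $(d,0)$ the claim reads $\|\rho_\lambda\|_1\le Cm_\lambda$ and $\rho_\lambda\le C\lambda^d$. At $(\frac{3d}{d+3},\frac d{d+3})$ it reads
\begin{equation}\label{eq:master}
\int_{t_0}^{t_1}\!\!\int\rho_\lambda^{1+3/d}\le C\lambda\,m_\lambda^{1+1/d}.
\end{equation}
This is a form of the master estimate of \cite{Kat}, and we recall the proof. Put
\[
A(\lambda t,x)=\1_{[t_0,t_1]}(t)\int(1,v/\lambda)\otimes(1,v/\lambda)\,g_\lambda(t,x,v)\,dv .
\]
For a vector-valued test function $\varphi$,
\[
\int A:\nabla\varphi=\int_{G_\lambda}f_0\int_{t_0}^{t_1}(1,V/\lambda)\cdot\frac{d}{dt}\varphi(\lambda t,X)\,dt\,dz .
\]
On $G_\lambda$ the vector $V/\lambda$ has size and total variation at most $2$. Integration by parts gives $\|\operatorname{Div}A\|_{\mathcal M}\le8m_\lambda$.

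Let $\Sigma$ be the covariance matrix of $g_\lambda(t,x,\cdot)/\rho_\lambda$. Then $\det A=\lambda^{-2d}\rho_\lambda^{d+1}\det\Sigma$. By Chebyshev's inequality, half of this probability lies in an ellipsoid of volume $C\sqrt{\det\Sigma}$. Since $g_\lambda\le1$, we get $\det\Sigma\ge c\rho_\lambda^2$. Theorem~\ref{thm:serre} now gives \eqref{eq:master}.
\end{proof}

\begin{proposition}\label{prop:bilinear}
Let $0<B\le1$, $\theta=\alpha B/(d+3)$ and $\nu=1-(\alpha-B)/d$. Then
\[
J_{\lambda,\mu}:=\int_{t_0}^{t_1}\!\!\iint\frac{\rho_\lambda(t,x)\rho_\mu(t,y)}{|x-y|^\alpha}
\le C\Delta^{1-B}\,\lambda^\theta m_\lambda^{1-2\theta/d}\,\mu^{\alpha-2B-\theta}m_\mu^{\nu+2\theta/d}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:mixed} to $\rho_\lambda$ with $(a,b)=(3\theta,\theta)$, and to $\rho_\mu$ with $(a,b)=(\alpha-3\theta,B-\theta)$. Both pairs are admissible by Appendix~\ref{app:adm}. The two values of $a$ lie in $(0,d)$ and add up to $\alpha$, so HLS applies in space. The two values of $b$ add up to $B$, so H\"older's inequality in time gives the factor $\Delta^{1-B}$.
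\end{proof}

\section{Tail amplification and the lifespan}\label{sec:tail}

Fix a dyadic $\lambda_0$. For $k\ge2$ put
\[
S_k(t_0,t_1)=\sup_{\lambda\ge\lambda_0\text{ dyadic}}\lambda^{k-1}\int(\beta-\lambda)_+f_0\,dz .
\]
Then $\m\{\beta\ge\lambda\}\le2^k\lambda^{-k}S_k$ for dyadic $\lambda\ge2\lambda_0$. By \eqref{eq:nearfar}, the labels with $\beta<2\lambda_0$ generate a field of size at most $C\phi_0$, where $\phi_0=M^{1-\alpha/d}\lambda_0^\alpha$.

For $2\le l<l_0:=ds/(d-\alpha)$ define
\[
B_l=\frac{ds-l(d-\alpha)}{2d+l},\qquad \nu_l=1-\frac{\alpha-B_l}{d},\qquad
\gamma(k,l)=1-\frac{\alpha B_l(d+2k)}{d(d+3)} .
\]
Then $l\nu_l=s-2B_l$, and $B_l$ decreases strictly to $0$ as $l\uparrow l_0$. Moreover
\begin{equation}\label{eq:B2}
1-B_2=\frac{(d+2)(\alpha_*-\alpha)}{2d+2}\ge0,\qquad \nu_2=\frac{2d-1-\alpha}{2d+2}.
\end{equation}
Appendix~\ref{app:gamma} shows that $\gamma(l,l)>0$ for all these $l$.

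\begin{lemma}
If $k\ge2$ and $\gamma(k,l)>0$, then $S_k=S_k(t_0,t_1)$ satisfies
\begin{equation}\label{eq:key}
S_k\le S_k(t_0,t_0)+C\Delta^{1-B_l}S_l^{\nu_l}S_k+C\Delta\phi_0\bigl(\lambda_0^{-1}S_k+\lambda_0^{k-1}M\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\beta$,
\[
\int(\beta-\lambda)_+f_0\le\int(|V(t_0)|-\lambda)_+f_0+c_0\sum_{\lambda'\ge\lambda}\sum_\mu J_{\lambda',\mu}.
\]
For $\lambda'\ge\mu\ge2\lambda_0$, use Proposition~\ref{prop:bilinear} with $B=B_l$. Bound $m_\mu^{\nu_l}$ by means of $S_l$, and the other two mass factors by means of $S_k$. This gives
\[
J_{\lambda',\mu}\le C\Delta^{1-B_l}S_l^{\nu_l}S_k\,(\lambda')^{1-k}(\mu/\lambda')^{\gamma(k,l)} .
\]
Since $J$ is symmetric, the terms with both indices at least $2\lambda_0$ add up to at most $C\Delta^{1-B_l}S_l^{\nu_l}S_k\lambda^{1-k}$. The remaining terms add up to at most $C\Delta\phi_0\lambda^{-k}S_k$ if $\lambda\ge2\lambda_0$, and to at most $C\Delta\phi_0M$ if $\lambda=\lambda_0$.
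\end{proof}

\begin{proposition}[Continuation criterion]\label{prop:crit}
There is $\eps_0>0$ with the following property. Let $T<\infty$, and suppose that for some $\Sigma>0$ and some dyadic $\lambda_0$,
\[
S_2(0,0)\le\Sigma,\qquad T^{1-B_2}\Sigma^{\nu_2}\le\eps_0,\qquad
T\phi_0\bigl(\lambda_0^{-1}+\lambda_0M/\Sigma\bigr)\le\eps_0 .
\]
Then the velocity support is bounded on $[0,T)$. In particular, this holds if $T^{1-B_2}K(f_0)^{\nu_2}\le\eps_0$.
\end{proposition}

\begin{proof}
The function $S_2(0,t_1)$ is continuous in $t_1$. While it is at most $3\Sigma$, inequality \eqref{eq:key} with $k=l=2$ bounds it by $(1+C\eps_0)\Sigma\le2\Sigma$. So it never exceeds $2\Sigma$.

Call $k$ \emph{controlled} if $S_k(0,t_1)$ is bounded as $t_1\uparrow T$. The controlled exponents form an interval. Fix $k_1>2$ with $\gamma(k_1,2)>0$. For small $\eps_0$, the terms containing $S_{k_1}$ on the right of \eqref{eq:key} with $l=2$ can be absorbed. Hence $k_1$ is controlled.

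Suppose $l\in(2,l_0)$ is controlled and $\gamma(k,l)>0$. We have $B_l<1$ and $S_l(t_0,t_1)\le S_l(0,t_1)$. So for $t_0$ close to $T$, \eqref{eq:key} bounds $S_k(t_0,t_1)$ uniformly in $t_1$. Moving the initial time from $t_0$ back to $0$ changes $\beta$ by a bounded amount, so $k$ is controlled. Since $\gamma$ is continuous and $\gamma(l,l)>0$, every $l<l_0$ is controlled. Since $\gamma(k,l)\to1$ as $l\uparrow l_0$, every $k$ is controlled.

By \eqref{eq:nearfar}, for large $k$,
\[
\|E(t)\|_\infty\le C\phi_0+C\sum_{\lambda\ge2\lambda_0}\lambda^{\alpha-k(1-\alpha/d)}\le C\qquad(0\le t<T).
\]
This bounds the velocities. For the last assertion take $\Sigma=K(f_0)$, which is allowed because $\lambda(|v|-\lambda)_+\le|v|^2/4$. The third hypothesis then holds for small $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:life}]
Normalize $\|f_0\|_\infty=1$. Apply Proposition~\ref{prop:crit} from time $t$, and use Theorem~\ref{thm:local} and \eqref{eq:B2}.
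\end{proof}

\section{The energy-subcritical range}\label{sec:sub}

From now on $\sigma=+1$. The class $\cR(f_0)$ is invariant under translations, under shears $g(x,v+\xi(x))$ with $\xi$ locally bounded, and under the dilations $g(x/\lambda,\lambda v)$. The dilations multiply $K$ by $\lambda^{-2}$ and $U$ by $\lambda^{-s}$.

A \emph{piece} is a function $h=g\1_\Omega$ with $g\in\cR(f_0)$ and $\Omega\subset\R^{2d}$ measurable. Every piece satisfies
\begin{equation}\label{eq:piece}
U(h)\le\Gamma K(h)^{s/2}.
\end{equation}
Indeed, dilate $g-h$ until its kinetic energy is arbitrarily small, translate it in $x$ away from $h$, and add it to $h$. The result lies in $\cR(f_0)$ and has potential energy at least $U(h)$.

\subsection{The dichotomy}
The next lemma includes the endpoint, in every dimension $d\ge5$.

\begin{lemma}\label{lem:dich}
Let $\alpha>3$ and $H(f_0)<H_*$. If $K(f_0)>K_*$, then $T_+<\infty$. If $K(f_0)<K_*$, then $\sup_tK(f(t))<K_*$, and the solution scatters forward provided that $T_+=\infty$.
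\end{lemma}

\begin{proof}
We have $K-\Gamma K^{s/2}\le H<H_*$. By continuity, $K(f(t))$ stays on one side of $K_*$, at a positive distance from it. If $K>K_*$, then \eqref{eq:virial} gives $I''\le2s(H-H_*)<0$. Since $I\ge0$, it follows that $T_+<\infty$.

Now let $K(f_0)<K_*$ and $T_+=\infty$. For $t_0>0$ put
\[
P(t)=\frac12\iint\Bigl|v-\frac{x}{t+t_0}\Bigr|^2f,\qquad Y=P-U=H-\frac{I'}{2(t+t_0)}+\frac{I}{2(t+t_0)^2}.
\]
Choose $t_0$ so large that $P(0)<K_*$ and $Y(0)<H_*$. Invariance under shears gives $sU\le2P(P/K_*)^{s/2-1}$, and \eqref{eq:virial} gives
\[
Y'=-\frac{2P-sU}{t+t_0}.
\]
While $P<K_*$, the function $Y$ is nonincreasing, and so $P-\Gamma P^{s/2}\le Y(0)<H_*$. Hence $\sup_tP<K_*$. It follows that $(1-2/s)P\le Y\le P$ and $Y'\le-cY/(t+t_0)$. Thus $P\le C(t+t_0)^{-c}$ for some $c>0$. Then
\[
\frac d{dt}\log\bigl((t+t_0)^2Y\bigr)=\frac{(s-2)U}{(t+t_0)Y}\le\frac{CP^{s/2-1}}{t+t_0}
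\]
is integrable, and $P\le C(t+t_0)^{-2}$.

Since $K(f(t))$ is bounded too, the function $\tilde f$ of Lemma~\ref{lem:pc} has bounded kinetic energy on $[0,1)$. Let $\sigma_0=(1-\tau_0)^{\alpha-3}$. On $[\tau_0,1)$ the function $\sigma_0\tilde f$ solves \eqref{eq:V} with a coupling of size at most one, and its kinetic energy is $O(\sigma_0)$. For $\tau_0$ near $1$, Proposition~\ref{prop:crit} bounds its velocities. Lemma~\ref{lem:pc} gives scattering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\alpha<\alpha_*$]
In case (i) the kinetic energy is bounded, so $T_+=\infty$ by Theorem~\ref{thm:life}. Everything else is contained in Lemma~\ref{lem:dich}.
\end{proof}

\subsection{The mass-critical exponent}
Let $s=2$ and $\Gamma\le1$, and write $M=M(f_0)$. Tile $\R^d_x$ by a randomly translated grid of cubes $Q$ of side $r$. Two points $x,x'$ lie in different cubes with probability at most $C|x-x'|/r$. By the Cauchy--Schwarz inequality, every piece $h$ satisfies
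\begin{equation}\label{eq:cubes}
U(h)\le\mathbb E\sum_QU(h\1_Q)+\frac{CM}{r}U(h)^{1/2}.
\end{equation}
Let $m_r(h)$ be the supremum of the mass of $h$ over such cubes.

\begin{lemma}\label{lem:coer}
There is $c=c(f_0)>0$ such that $H(h)\ge c\,(M-M(h))K(h)$ for every piece $h$.
\end{lemma}

\begin{proof}
We may assume $U(h)>K(h)/2$, and by dilation $K(h)=1$. By \eqref{eq:cubes}, \eqref{eq:GN} and \eqref{eq:piece},
\[
\tfrac12\le Cm_r(h)^{1-2/d}+C/r .
\]
So a cube of fixed size carries a fixed amount of mass. After a translation, $W*\rho_h\ge c_1(1+|x|)^{-2}$ with $c_1=c_1(f_0)>0$.

The measure of $\Omega_R=\{|x|\le R,\ |v|^2\le c_1(1+|x|)^{-2}\}$ tends to infinity with $R$. Fix $R$ with $|\Omega_R|\ge|\{f_0>0\}|$. If $h$ is a piece of $g$, then $g-h$ has a rearrangement $h'$ vanishing outside $\Omega_R\setminus\{h>0\}$. Since $h+h'\in\cR(f_0)$,
\[
0\le H(h+h')\le H(h)+\iint\Bigl(\frac{|v|^2}2-W*\rho_h\Bigr)h'\le H(h)-\frac{c_1(M-M(h))}{2(1+R)^2}.\qedhere
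\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
If $\Gamma>1$, the class contains data with $H<0$, and these blow up by \eqref{eq:virial}.

Let $\Gamma\le1$ and $T=T_+<\infty$. We show that \eqref{eq:exc} holds. By Theorem~\ref{thm:life}, $K=K(f(t))\to\infty$ as $t\uparrow T$. By \eqref{eq:cubes} and Lemma~\ref{lem:coer},
\[
H\ge c\bigl(M-m_r(f(t))\bigr)K-CK^{1/2}/r .
\]
So $m_r(f(t))\to M$ for every $r>0$. Since $I$ is bounded, there are $t_n\uparrow T$ and $x_0$ with $\rho(t_n)\rightharpoonup M\delta_{x_0}$.

Let $\psi=\min\{|x-x_0|,R\}^2$ and $I_R=\int\psi\rho$. For every real $\mu$,
\[
0\le H\bigl(f(t,x,v+\mu\nabla\psi)\bigr)\le H-\mu I_R'+2\mu^2I_R .
\]
Hence $|I_R'|^2\le8HI_R$. Since $I_R(t_n)\to0$, we obtain $I_R(t)\le2H(T-t)^2$. Letting $R\to\infty$ shows that $\int|x-x_0|^2\rho(t)\to0$ as $t\uparrow T$. By \eqref{eq:virial} this limit equals $2T^2H(G)$, where $G(x,v)=f_0(x,v-(x-x_0)/T)$. This proves \eqref{eq:exc}.

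If $f_0$ is not of the form \eqref{eq:exc}, neither is $\tilde f(0)=f_0(y,u+y)$. Both data then launch global solutions of \eqref{eq:V}. By uniqueness the second one equals $\tilde f$ on $[0,1)$, and Lemma~\ref{lem:pc} gives scattering.

Finally, assume \eqref{eq:exc}. Then $\Gamma=1$ and $G$ minimizes $H$ on $\cR(f_0)$. Varying $G$ along the Hamiltonian flow of $\chi\in C_c^\infty(\R^{2d})$ gives
\[
\iint G\,\bigl(v\cdot\nabla_x\chi+(\nabla W*\rho_G)\cdot\nabla_v\chi\bigr)=0 .
\]
So $G$ is steady. The computation in Lemma~\ref{lem:pc}, with $1+\lambda t$ in place of $1+t$, and Galilean invariance show that \eqref{eq:explicit} is a solution. It is the solution by uniqueness.
\end{proof}

\section{The endpoint: roadmap}\label{sec:road}

In the rest of the paper $\alpha=\alpha_*$ and $d\ge10$. Thus
\[
s=\frac{4d}{d+2}\in(3,4),\qquad 2\alpha<d .
\]
The scaling
\begin{equation}\label{eq:scale}
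f\longmapsto f(\lambda^{-2-2/d}t,\ \lambda^{-1-2/d}x,\ \lambda v)
\end{equation}
preserves the equation, $\|f\|_\infty$, $K$, $U$ and $\Gamma$. It multiplies the mass by $\lambda^2$.

By Lemma~\ref{lem:dich}, we only have to exclude blow-up when $\sup_tK<K_*$. There are three steps.
\begin{enumerate}
\item We rescale at the lowest large speed that carries a definite amount of energy. The rescaled solutions exist for long times, but their total mass tends to infinity.
\item Almost all fast particles were slow initially and become slow again before the blow-up time. The return estimate turns this into a uniform bound for the rescaled mass in every fixed ball.
\item With that bound, a Morawetz inequality shows that the particles rarely interact. This contradicts the return estimate.
\end{enumerate}

Below, $f$ is a solution on an interval $\cI$ with $0\le f\le1$ and $\iint|v|^2f\le A$. Constants may depend on $A$, but not on the mass. All time variables are restricted to $\cI$. Put
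\begin{gather*}
\cE=c_0|x|^{-\alpha}*\rho\ge|E|,\qquad
\cG_R(t)=\int_{|x-y|\le R}|v-v'|^2f(t,x,v)f(t,y,v'),\\
a_\lambda(t)=\lambda^2\iint_{|v|\ge\lambda}f\le A,\qquad
e_\lambda(t)=\lambda^2\iint_{\lambda\le|v|<2\lambda}f .
\end{gather*}
We have $\|\rho\|_{1+2/d}\le C$. By HLS, $\|\cE\|_q\le C$ with $1/q=(3d+2)/(d(d+2))$. The density of $f\1_{|v|\le\lambda}$ is at most $C\lambda^d$. Interpolating with $L^{1+2/d}$, its $L^{q'}$ norm is at most $C\lambda^{1+2/d}$. Hence
\begin{equation}\label{eq:flux}
\iint_{|v|\le\lambda}\cE f\le C\lambda^{1+2/d}.
\end{equation}
Let $\chi_\lambda(v)\in[0,1]$ vanish for $|v|\le\lambda/2$, equal $1$ for $|v|\ge\lambda$, and have gradient $O(1/\lambda)$. Then
\begin{equation}\label{eq:flux2}
\Bigl|\frac d{dt}\iint\chi_\lambda f\Bigr|\le C\lambda^{2/d}.
\end{equation}

\section{The return estimate}\label{sec:return}

For $r\ge1$ put $\lambda(r)=\frac12r^{-(d-1)/d}$. The part of $\cE$ generated by particles that are close and not too slow is
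\[
\cE_r(t,x)=c_0\iint_{|y-x|\le r,\ |v|\ge\lambda(r)}|x-y|^{-\alpha}f(t,y,v)\,dy\,dv .
\]

\begin{lemma}[Crossing]\label{lem:cross}
Let $X$ be a $C^1$ curve on a time interval $J$, with $\dot X\cdot\mathbf e\ge\frac12$ for a fixed unit vector $\mathbf e$. Then
\[
\int_J(\cE-\cE_r)(t,X(t))\,dt\le C(r^2+|J|)\,r^{-s}.
\]
\end{lemma}

\begin{proof}
Particles within distance $r$ and slower than $\lambda(r)$ contribute at most $C|J|\lambda(r)^dr^{d-\alpha}\le C|J|r^{-s}$. For the others it suffices to prove
\begin{equation}\label{eq:nR}
\int_J\int_{|y-X(t)|<R}\rho\,dy\,dt\le CR(R^2+|J|)\qquad(R\ge1),
\end{equation}
and then to sum over $R=2^jr$ with the weight $R^{-\alpha}$.

Speeds below $1/(8R)$ contribute $O(|J|)$ to \eqref{eq:nR}, because $f\le1$. Speeds above $1/8$ contribute $O(|J|)$ by the energy bound. For the rest put $\chi=\chi_{1/(8R)}(1-\chi_{1/4})$. Then $\iint\chi f\le CR^2$, and \eqref{eq:flux} gives $\iint|\nabla\chi||E|f\le C$. Let $\zeta(u)=\max\{-R,\min\{u,R\}\}$. On the support of $\chi$ we have $(\dot X-v)\cdot\mathbf e\ge\frac14$. Therefore
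\[
\frac d{dt}\iint\zeta\bigl((X-y)\cdot\mathbf e\bigr)\chi f\ge\frac14\iint_{|y-X|<R}\chi f-CR .
\]
Integration over $J$ gives \eqref{eq:nR}.
\end{proof}

Put $\vartheta=1-\alpha/d$.

\begin{proposition}[Return estimate]\label{prop:return}
Fix $t_0\in\cI$. Let $\cA$ be the set of labels with $1\le|V(t_0)|<2$ for which $|V|<\frac12$ both at some earlier time and at some later time. There are $c>0$ and numbers $L_w<\infty$ and $\lambda_w\in(0,\frac12]$, depending only on $w,d,c_0,A$, such that
\begin{equation}\label{eq:retA}
\m(\cA)\le C\sum_{w\le1/2\ \mathrm{dyadic}}w^c\sup_{|t-t_0|\le L_w}a_{\lambda_w}(t)^{1+\vartheta}.
\end{equation}
Moreover, for every $\eps>0$ there is $R=R(\eps,d,c_0,A)$ such that
\begin{equation}\label{eq:retB}
\m(\cA)\le\eps+R\int_{|t-t_0|\le R}\cG_R(t)\,dt .
\end{equation}
\end{proposition}

The idea is that a particle in $\cA$ either receives a large impulse soon, or receives two small impulses separated by a long, nearly straight flight. In the second case the positions of the two sources nearly determine its velocity.

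\begin{proof}
\emph{Step 1: parameters.} Put
\[
\kappa=\frac{s+1}{s-1}\in(1,2),\qquad D_w=w^{-\kappa},\qquad r_w=C_0w^{1-\kappa},\qquad \lambda_w=\lambda(r_w).
\]
Then $D_wr_w^{-s}=C_0^{-s}w$ and $r_w^2\le C_0^2D_w$. Since $s>2$, we can fix $C_0\ge1$ so that the bound in Lemma~\ref{lem:cross} is at most $w/4$ whenever $r=r_w$ and $|J|\le4D_w$. Appendix~\ref{app:ret} shows that
\begin{equation}\label{eq:cd}
w^{d-2}D_w^2\,r_w^{d-2\alpha}\lambda_w^{-4}=Cw^{c_d}\qquad\text{with }c_d>0 .
\end{equation}
Put $\epsilon=c_d/2$.

For a label in $\cA$, define $\mathsf t(u)$ for $|u|\le\frac12$ by
\[
\int_{t_0}^{\mathsf t(u)}\cE(t,X(t))\,dt=u .
\]
This is possible because $\cE>0$ and the velocity changes by more than $\frac12$ on each side of $t_0$. At these times $|V-V(t_0)|\le\frac12$. So $\frac12\le|V|\le\frac52$, and Lemma~\ref{lem:cross} applies with $\mathbf e=V(t_0)/|V(t_0)|$.

A \emph{cell} of dyadic size $w\le\frac14$ is an interval $[jw,(j+1)w]\subset[-\frac12+w,\frac12-w]$ with $j\in\mathbb Z$. Its \emph{duration} is the length of its image under $\mathsf t$. It is \emph{long} if its duration exceeds $D_w$. A cell of size $w/2$ that is not long has duration at most $4D_w$. By the choice of $C_0$, its image $J$ satisfies
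\begin{equation}\label{eq:kick}
\int_J\cE_{r_w}(t,X(t))\,dt\ge\frac w4 .
\end{equation}

Let $n(w)$ be the number of long cells of size $w$. Then $n(w)\le1/w$, and $n(w)=0$ for small $w$. If there is no long cell, put the label in $\cA_{1/2}$. Otherwise put it in $\cA_w$, where $w\le\frac14$ is the largest maximizer of $n(w)D_ww^{-\epsilon}$.

\emph{Step 2: the class $\cA_{1/2}$.} Apply \eqref{eq:kick} with $w=\frac12$ to the cell $[0,\frac14]$, and integrate over the labels. With $L_{1/2}=4D_{1/2}$,
\[
\m(\cA_{1/2})\le8\int_{|t-t_0|\le L_{1/2}}\iint_{1/2\le|v|\le5/2}\cE_{r_{1/2}}f .
\]
Both the sources and the targets in this integral have mass at most $Ca_{\lambda_{1/2}}$, and the targets have bounded density. Integrate over the targets first and use \eqref{eq:nearfar}. This gives $\m(\cA_{1/2})\le C\sup_{|t-t_0|\le L_{1/2}}a_{\lambda_{1/2}}^{1+\vartheta}$.

\emph{Step 3: a label in $\cA_w$, $w\le\frac14$.} Call a long cell of size $w$ \emph{good} if none of its two halves and its two adjacent cells of size $w/2$ is long. A cell of size $w/2$ occurs in this way for at most two cells of size $w$. By maximality, $n(w/2)\le2^{-\kappa}n(w)$. So there are at least $(1-2^{1-\kappa})n(w)$ good cells.

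The good cells and their adjacent cells lie in $\Omega=[-\frac12+\frac w2,\frac12-\frac w2]$. We bound the duration of $\Omega$. For almost every $u\in\Omega$, take the largest cell that contains $u$ and is not long, and let $w'$ be its size. Either it is half of a long cell, or it is the first or last cell of its size. In the latter case $w'\ge w/2$, because $u\in\Omega$. By maximality again, the duration of $\Omega$ is at most
\begin{equation}\label{eq:window}
\sum_{w'}2n(2w')D_{w'}+2\sum_{w'\ge w/2}D_{w'}\le C_1n(w)D_ww^{-\epsilon}.
\end{equation}
Put $L_w=2C_1D_ww^{-1-\epsilon}$.

Let $J_-$ and $J_+$ be the images of the two cells adjacent to a good cell. Both satisfy \eqref{eq:kick}. For $(t_1,t_2)\in J_-\times J_+$,
\begin{equation}\label{eq:pair}
D_w\le t_2-t_1\le16D_w,\qquad \int_{t_1}^{t_2}\cE(t,X(t))\,dt\le2w .
\end{equation}
Different good cells give rectangles with disjoint interiors. Suppose $n\le n(w)<2n$ with $n$ dyadic. Then
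\begin{equation}\label{eq:two}
nw^2\le C\iint\cE_{r_w}(t_1,X(t_1))\,\cE_{r_w}(t_2,X(t_2))\,dt_1dt_2 ,
\end{equation}
where the integral runs over the pairs that satisfy \eqref{eq:pair} and $|t_i-t_0|\le2C_1nD_ww^{-\epsilon}$. These pairs lie in a set of area at most $CnD_w^2w^{-\epsilon}$ that does not depend on the label.

\emph{Step 4: integration over the labels.} Fix $t_1,t_2$ and two source positions $y_1,y_2$. Let $\mathcal B$ be the set of labels that satisfy \eqref{eq:pair} and $|X(t_i)-y_i|\le r_w$ for $i=1,2$. On $\mathcal B$,
\[
\Bigl|V(t_i)-\frac{y_2-y_1}{t_2-t_1}\Bigr|\le2w+\frac{2r_w}{D_w}\le Cw\qquad(i=1,2).
\]
The flow preserves measure, $f\le1$, and $2\alpha<d$. Therefore
\[
\int_{\mathcal B}\frac{f_0\,dz}{|X(t_1)-y_1|^\alpha|X(t_2)-y_2|^\alpha}
\le\sum_{i=1}^2\int_{\mathcal B}\frac{f_0\,dz}{|X(t_i)-y_i|^{2\alpha}}\le Cw^dr_w^{d-2\alpha}.
\]
The sources in $\cE_{r_w}(t_i)$ have total mass $\lambda_w^{-2}a_{\lambda_w}(t_i)$. Integrate \eqref{eq:two} over the labels of $\cA_w$ with $n\le n(w)<2n$. The factor $n$ cancels. Summing over dyadic $n\le1/w$ and using \eqref{eq:cd}, we obtain
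\[
\m(\cA_w)\le Cw^{c_d-\epsilon}\log(1/w)\sup_{|t-t_0|\le L_w}a_{\lambda_w}(t)^2 .
\]
Since $a_\lambda\le A$ and $\vartheta<1$, this and Step~2 prove \eqref{eq:retA} with $c=c_d/4$.

\emph{Step 5: proof of \eqref{eq:retB}.} By Step~4, all but a fixed finite number of the classes $\cA_w$ together have mass at most $\eps/2$. For each remaining class, \eqref{eq:kick} and \eqref{eq:window} give
\[
\m(\cA_w)\le\frac4w\int_{|t-t_0|\le L_w}\iint_{|v|\le5/2}\cE_{r_w}f .
\]
Let $0<h<1$. Split the pairs of target $(x,v)$ and source $(y,v')$ into those with $|x-y|\le h$, those with $|v-v'|\le h$, and the rest. The sources have mass at most $A\lambda_w^{-2}$. Hence
\[
\iint_{|v|\le5/2}\cE_{r_w}f\le C_w\bigl(h^{d-\alpha}+h^d+h^{-\alpha-2}\cG_{r_w}\bigr).
\]
Choose $h$ small and then $R$ large.
\end{proof}

\section{Proof of global well-posedness at the endpoint}\label{sec:end}

\begin{lemma}[Interaction Morawetz inequality]\label{lem:mor}
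Suppose $K(f(t))\le K_1<K_*$ on $[-L,L]$. Let $R\ge1$ and $\Lambda\ge C_dR$, with $C_d$ large. Suppose that during $[-L,L]$ every ball of radius $2\Lambda^3$ in $\R^d_x$ has mass at most $M_0$. Then
\[
\int_{-L}^L\cG_R(t)\,dt\le C_\Lambda+\frac{CL}{\log\Lambda}.
\]
Here $C$ depends only on $d,c_0,\Gamma,K_1,M_0$, and $C_\Lambda$ depends also on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathbb E$ denote integration over the balls $B=B(z,r)$, $z\in\R^d$, $\Lambda\le r\le\Lambda^2$, with respect to $dz\,dr/(r|B|\log\Lambda)$. Define $\phi$ by $\phi(x-y)=\mathbb E\,\1_{x,y\in B}$. If $h(u)=|B_1\cap(B_1+u\mathbf e)|/|B_1|$ for a unit vector $\mathbf e$, then
\[
\phi(x)=\frac1{\log\Lambda}\int_{|x|/\Lambda^2}^{|x|/\Lambda}h(u)\,\frac{du}u .
\]
So $\phi(0)=1$, $|\nabla\phi|\le C/\Lambda$, and $\phi=0$ for $|x|\ge2\Lambda^2$. The odd $C^1$ field $Z(x)=\phi(x)x$ satisfies
\[
\Bigl(\phi-\frac{\1_{|x|\le2\Lambda^2}}{\log\Lambda}\Bigr)\mathrm{Id}\le\nabla Z\le\phi\,\mathrm{Id}.
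\]
Put
\[
\mathcal V(t)=\int Z(x-y)\cdot(v-v')\,f(t,x,v)f(t,y,v').
\]
Differentiating along characteristics and symmetrizing gives
\[
\mathcal V'=\int(v-v')^{\mathsf T}\nabla Z(x-y)(v-v')\,ff-s\iiint W(x-x')\,q\,\rho(x)\rho(x')\rho(y),
\]
where $q=(Z(x-y)-Z(x'-y))\cdot(x-x')/|x-x'|^2$.

We have $q\le\phi(x-y)+C|x-x'|/\Lambda$ and
\[
\mathbb E\,\1_{x,x',y\in B}\ge\phi(x-y)-\bigl(1-\phi(x-x')\bigr).
\]
Also $q\le\min\{1,4\Lambda^2/|x-x'|\}$, and $q=0$ unless $y$ is within $2\Lambda^2$ of $x$ or $x'$. Let $m_B$, $U_B$ and $K_B$ be the mass, the potential energy and the center-of-mass kinetic energy of $f\1_{x\in B}$. The bounds above give
\begin{equation}\label{eq:Vprime}
\begin{aligned}
\mathcal V'\ge{}&\mathbb E\bigl[2m_B(2K_B-sU_B)\bigr]-\frac{\cG_{2\Lambda^2}}{\log\Lambda}\\
&-CM_0\iint W(x-x')\min\Bigl\{1,\frac{|x-x'|}\Lambda,\frac{\Lambda^2}{|x-x'|}\Bigr\}\rho(x)\rho(x').
\end{aligned}
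\end{equation}

Since $K_B\le K_1$, inequality \eqref{eq:piece} gives $sU_B\le2(1-\delta)K_B$ with $\delta=1-(K_1/K_*)^{s/2-1}>0$. The first term in \eqref{eq:Vprime} is therefore at least
\[
\delta\,\mathbb E[4m_BK_B]=\delta\int\phi(x-y)|v-v'|^2ff\ge\frac\delta2\,\cG_R .
\]
Next, $\cG_{2\Lambda^2}\le CM_0K_1$. For $r\le2\Lambda^3$, the inequalities of H\"older and Young give
\begin{equation}\label{eq:pairs}
\iint_{|x-x'|\le r}\rho\rho\le M_0^{1-2/d}\int\rho\,(\rho*\1_{B_r})^{2/d}\le CM_0^{1-2/d}r^2\|\rho\|_{1+2/d}^{1+2/d}\le Cr^2 .
\end{equation}
In the last integral of \eqref{eq:Vprime}, distances outside $[\Lambda^{1/2},\Lambda^3]$ contribute at most $C\Lambda^{-1/2}U$. By \eqref{eq:pairs}, the other distances contribute at most $C\Lambda^{-(s-2)/2}$. Thus
\[
\mathcal V'\ge\frac\delta2\,\cG_R-\frac C{\log\Lambda}.
\]
Finally, $|\mathcal V|\le C_\Lambda$ by \eqref{eq:pairs} and the Cauchy--Schwarz inequality. Integrate in time.
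\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\alpha=\alpha_*$]
By Lemma~\ref{lem:dich}, it remains to show that $K(f(t))\le K_1<K_*$ on $[0,T)$, with $T=T_+<\infty$, is impossible. Put $A=2K_1$. Let $\eta>0$ be small, depending only on $d,c_0,A$.

\emph{Step 1: the lowest active speed.} By \eqref{eq:flux2}, the limit $\omega(\lambda)=\lim_{t\uparrow T}\iint\chi_\lambda f(t)$ exists, and
\begin{equation}\label{eq:final}
\iint_{|v|\ge\lambda}f(t)\le\omega(\lambda)+C(T-t)\lambda^{2/d}.
\end{equation}
By Fatou's lemma, the sum of $\lambda^2\omega(\lambda)$ over dyadic $\lambda$ is finite. Choose a dyadic $\lambda_0$ such that $\lambda^2\omega(\lambda)\le\eta/2$ for all dyadic $\lambda\ge\lambda_0$.

Let $N(t)$ be the least dyadic $\lambda\ge\lambda_0$ with $e_\lambda(t)>\eta$. It exists for all $t$ near $T$. Otherwise Proposition~\ref{prop:crit}, applied from time $t$ with $\Sigma=4\eta$, would continue the solution.

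Put $\tau(t)=N(t)^{-2-2/d}$. Taking $\lambda=N(t)$ in \eqref{eq:final} gives $\tau(t)\le C(T-t)/\eta$, so $N(t)\to\infty$. Taking $\lambda=2^{-j}N(t)$ gives
\[
\eta\le o(1)+C2^{-2j/d}\,\frac{T-t}{\tau(t)}\qquad\text{as }t\uparrow T
\]
for each fixed $j$. Hence $\tau(t)=o(T-t)$.

\emph{Step 2: rescaling.} Given $n$, choose $\eps\le1/n$ so that $\tau(t)\le\eps/(8n)$ on $[T-\eps,T)$. Start at $t=T-\eps/2$. Whenever some $t'$ satisfies $|t'-t|\le n\tau(t)$ and $N(t')<N(t)$, move to $t'$. Each move multiplies $\tau$ by at least $4$, so the total displacement is at most $\eps/6$. The process stops because $N\ge\lambda_0$. It ends at a time $t_n$ with
\[
N(t)\ge N_n:=N(t_n)\qquad\text{for }|t-t_n|\le n\tau(t_n).
\]

Let $f^n$ be obtained from $f(t_n+\cdot)$ by the scaling \eqref{eq:scale} with $\lambda=N_n$. Its interval of existence contains $[-n,n]$, and
\begin{equation}\label{eq:rescaled}
e^n_1(0)>\eta,\qquad e^n_\lambda(t)\le\eta\quad\text{for }|t|\le n\text{ and dyadic }\lambda\in[\lambda_0/N_n,1).
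\end{equation}

Fix $\lambda>0$ and a time $t$. The particles of $f^n$ with speed in $[\lambda,2\lambda)$ at time $t$ correspond to particles of $f$ with speed at least $\lambda N_n$. For large $n$, all of them started with speed below $\lambda N_n/2$. Those that never again drop below $\lambda N_n/2$ have mass at most $\omega(\lambda')$ for every dyadic $\lambda'\le\lambda N_n/2$, and hence mass $o(N_n^{-2})$. So Proposition~\ref{prop:return}, rescaled to speed $\lambda$, bounds $e^n_\lambda(t)$ up to an error that tends to zero as $n\to\infty$, uniformly in $t$.

\emph{Step 3: a bound for the mass.} Define
\[
\bar a_\lambda=\sup_{L>0}\ \limsup_{n\to\infty}\ \sup_{|t|\le L}a^n_\lambda(t),\qquad b_\lambda=\sup_{0<\mu\le\lambda}\bar a_\mu ,
\]
and define $\bar e_\lambda$ in the same way as $\bar a_\lambda$. The series in \eqref{eq:retA} is dominated by $C\sum w^c$, so we may pass to the limit term by term. This gives
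\begin{equation}\label{eq:ebar}
\bar e_\lambda\le C_2\,b_\lambda^{1+\vartheta},
\end{equation}
with $C_2$ independent of $\eta$. Since $a_\lambda=e_\lambda+a_{2\lambda}/4$,
\[
b_\lambda\le\tfrac14b_{2\lambda}+C_2b_\lambda^{1+\vartheta}.
\]
By \eqref{eq:rescaled}, $b_\lambda\le6\eta+A\lambda^2\le7\eta$ for small $\lambda$. We fix $\eta$ so that $C_2(7\eta)^\vartheta\le\frac12$. For small $\lambda$ we then have $b_\lambda\le\frac12b_{2\lambda}$, so $b_\lambda\le C\lambda$. In turn, $b_\lambda\le\frac14b_{2\lambda}(1+C\lambda^\vartheta)$. The product of these correction factors converges. With \eqref{eq:ebar} we obtain, for small $\lambda$,
\begin{equation}\label{eq:finite}
\lambda^{-2}\bar a_\lambda\le C_3,\qquad \lambda^{-2}\bar e_\lambda\le C\lambda^{2\vartheta}.
\end{equation}

The mass of $f^n(t)$ in a ball of radius $r$ is at most $\lambda^{-2}a^n_\lambda(t)+Cr^d\lambda^d$. Given $r$ and $L$, take $\lambda$ small and then $n$ large. This mass is then at most $M_0=C_3+1$ for all such balls and all $|t|\le L$. Apply Lemma~\ref{lem:mor}, and let $n$, $L$ and $\Lambda$ tend to infinity, in this order. We conclude that
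\begin{equation}\label{eq:avg}
\lim_{L\to\infty}\ \limsup_{n\to\infty}\ \frac1L\int_{-L}^L\cG^n_R(t)\,dt=0\qquad\text{for every }R .
\end{equation}

\emph{Step 4: the contradiction.} By \eqref{eq:finite} we can choose dyadic $\lambda_1<1<\lambda_2$ with
\[
\sum_{\lambda<\lambda_1\text{ dyadic}}\lambda^{-2}\bar e_\lambda\le\frac\eta8,\qquad A\lambda_2^{-2}\le\frac\eta8 .
\]
Given $L$, use \eqref{eq:flux2} with a dyadic $\lambda'\le\lambda_1$ so small that $CL(\lambda')^{2/d}\le\eta/4$. Since $e^n_1(0)>\eta$, the mass of $f^n(t)$ at speeds at least $\lambda'/2$ is at least $3\eta/4$ for $|t|\le L$. Hence, for large $n$,
\[
\iint_{\lambda_1\le|v|<\lambda_2}f^n(t)\ge\frac\eta4\qquad(|t|\le L).
\]
Now apply \eqref{eq:retB} at each of the finitely many dyadic speeds in $[\lambda_1,\lambda_2)$. There is $R$, independent of $L$ and $n$, such that
\[
\frac\eta4\le o(1)+\frac\eta8+R\int_{|t'-t|\le R}\cG^n_R(t')\,dt'\qquad(|t|\le L)
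\]
as $n\to\infty$. Averaging over $t\in[-L,L]$ and letting $L\to\infty$ contradicts \eqref{eq:avg}. Therefore $T_+=\infty$.
\end{proof}

\appendix
\section{Exponent calculations}

\subsection{Admissible pairs}\label{app:adm}
Let $0<B\le1$ and $\theta=\alpha B/(d+3)$. Since $\alpha B<d$, we have $\theta<1-3\theta/d$, so $(3\theta,\theta)$ is admissible. For $(a,b)=(\alpha-3\theta,B-\theta)$ we have $b>0$ and
\[
\frac a3-b=\frac\alpha3-B\ge0,\qquad 1-\frac ad-b=(1-B)\Bigl(1-\frac\alpha d\Bigr)\ge0 .
\]

\subsection{The amplification exponent}\label{app:gamma}
Write $\delta=d-\alpha$. The inequality $\gamma(l,l)>0$ is equivalent to
\begin{equation}\label{eq:gam}
\alpha(ds-l\delta)(d+2l)<d(d+3)(2d+l).
\end{equation}
Where the left side is positive, it increases with $\alpha$. So it suffices to consider $(d,\alpha)=(4,3)$, and $\alpha=\alpha_*<5$ for $d\ge5$. The arithmetic--geometric mean inequality gives
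\[
(ds-l\delta)(d+2l)\le\frac{d^2(d+\alpha-2)^2}{8\delta}.
\]
If $\alpha(d+\alpha-2)\le16\delta$, the left side of \eqref{eq:gam} is therefore at most $2d^2(d+3)$, and \eqref{eq:gam} follows. This condition reads $15\le16$ for $d=4$, and $32\le32$ for $d=6$. For $d\ge7$ it follows from
\[
\frac{d+\alpha_*-2}{d-\alpha_*}=1+\frac{8d}{d^2-3d-2}\le\frac{41}{13}<\frac{16}5 .
\]
For $d=5$ and $\alpha=27/7$, \eqref{eq:gam} reads $432l^2-2360l+6100>0$. This holds because the discriminant is negative.

\subsection{The return exponent}\label{app:ret}
We have $\lambda_w^{-4}=16r_w^{4-4/d}$ and $\kappa-1=2/(s-1)$. The exponent in \eqref{eq:cd} is therefore
\[
c_d=d-2-2\kappa-(\kappa-1)\Bigl(d-2\alpha+4-\frac4d\Bigr)=\frac{d(s-3)-4+8/d}{s-1}.
\]
Here $d(s-3)=d(d-6)/(d+2)$, which exceeds $4$ for $d\ge11$. For $d=10$ the numerator is $\frac{10}3-4+\frac45=\frac2{15}$. Thus $c_d>0$ for all $d\ge10$.

\end{document}
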